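\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\rem}{\mathrm{Rm}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\lie}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the convergence of the Ricci flow\\ toward an integrable soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sesum proved that a $\tau$-flow on a closed manifold, with bounded
curvature and diameter and with one integrable limit soliton, converges
to that soliton exponentially, up to diffeomorphisms. We give a short
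proof based on a single quantity, the $L^2$ distance from
$\frac{1}{\tau}g-2\ric$ to the space of Hessians. It is controlled by an
exactly linear heat equation, so that we need no harmonic map flow, slice
theorem, change of reference soliton or {\L}ojasiewicz inequality.
\end{abstract}

\section{Introduction}

Hamilton's Ricci flow \cite{hamilton},
$$\frac{d}{dt}g=-2\ric(g),$$
often becomes singular at a finite time $\tau>0$. After rescaling the
metric and sending that time to infinity, one obtains the
{\it $\tau$-flow}
\begin{equation}\label{flow}
\frac{d}{dt}g=-2\ric(g)+\frac{1}{\tau}g .
\end{equation}
Suppose that the curvature and the diameter stay bounded along
(\ref{flow}). Then there are times $t_i\to\infty$ and diffeomorphisms
$\eta_i$ for which $\eta_i^*g(t_i)$ converges smoothly. Any such limit
$h$ satisfies
\begin{equation}\label{soliton}
\ric(h)+\nabla^2f=\frac{1}{2\tau}h
\end{equation}
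for some function $f$, and is called a {\it limit soliton}. One would
like to know whether $h$ depends on the sequence, and how fast it is
approached. We give a new proof of the following answer.

\begin{theorem}[Sesum \cite{sesum}]\label{main}
Let $g(t)$, $t\in[0,\infty)$, be a $\tau$-flow on a closed manifold $M$
with uniformly bounded curvature and diameter. Suppose that some limit
soliton $h$ is integrable. Then every limit soliton is isometric to $h$.
There are a smooth family of diffeomorphisms $\phi(t)$ and constants
$\delta,t_0>0$ such that, for every $m$ and every $\alpha\in(0,1)$,
$$|\phi(t)^*g(t)-h|_{C^{m,\alpha}(h)}<C(m,\alpha)e^{-\delta t},
\qquad t\ge t_0 .$$
If $h(t)=\psi(t)^*h$ is the corresponding soliton solution, then also
$|(\phi\psi)^*g(t)-h(t)|_{C^0(h(t))}<Ce^{-\delta t}$.
\end{theorem}

Integrability means that every solution of the linearization of
(\ref{soliton}) is tangent to a path of solitons (Definition
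\ref{integrable}). The potential varies together with the metric, as in
\cite{kroncke,choilai}. In \cite[Definition 13]{sesum} the soliton vector
field is displayed without the deformation parameter. However, the
hypothesis is used there to remove all the neutral modes
\cite[Lemma 15]{sesum}, and this requires the condition we state. We
check in section 4 that the theorem would be false if the vector field
were literally held fixed.

The proof in \cite{sesum} follows Cheeger and Tian \cite{cheegertian}. It
makes the flow strictly parabolic by means of a harmonic map flow, and
compares it with a reference soliton that is chosen anew on each time
interval. Choi and Lai \cite{choilai} refined this method and found the
sharp rate. Sun and Wang \cite{sunwang} and Ache \cite{ache} use instead
a {\L}ojasiewicz--Simon inequality for Perelman's entropy. This gives
uniqueness without integrability, and an exponential rate when the
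exponent is optimal (compare \cite{haslhofer}; see \cite{li} for finer
asymptotics). It requires a slice theorem, together with the uniqueness
of the entropy minimizer and its regular dependence on the metric.

The work closest to ours is that of Stolarski and Waldron \cite{sw} on
linearly stable Ricci-flat metrics. They show that integrability makes
the velocity of the Ricci--DeTurck flow almost orthogonal to the neutral
modes, and deduce its decay by a compactness argument. Lemma \ref{range}
and Proposition \ref{three} below are versions of these two steps. At a
shrinking soliton the linearized flow has growing modes, and the DeTurck
gauge itself can be unstable, even at a round sphere \cite{choilai}. Our
contribution is to measure the velocity modulo Hessians, which makes a
parabolic gauge unnecessary. Three-interval inequalities go back to Simon
\cite{simon}, and the use of analyticity in Lemma \ref{range} is that of
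Adams and Simon \cite{adamssimon}. The idea of evolving a vector field so
that the Lie derivative of the metric solves the Lichnerowicz heat
equation appears in Brendle's work \cite{brendle}.

\medskip
\noindent{\it Outline of the proof of Theorem \ref{main}}
\medskip

Let $D(t)$ be the $L^2$ distance from the right hand side of (\ref{flow})
to the space of Hessians.
\begin{itemize}
\item After a pullback by gradient flows, $D$ bounds the speed of the
metric in every $C^m$ norm. By Perelman's monotonicity formula,
$D(t)\to0$.
\item Near an integrable soliton, $4D(t)\le D(t-T)+D(t+T)$ for a fixed
large $T$.
\item Summing this inequality shows both that the flow cannot leave a
neighborhood of the soliton and that $D$ decays exponentially.
\end{itemize}

Section 2 lists the standard facts we use, and section 3 contains the
proof. Section 4 concerns only the meaning of the hypothesis and is not
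needed for the proof.

\section{Background}

Replacing $g(t)$ by $\tau^{-1}g(\tau t)$, we assume that $\tau=1$. The
manifold $M$ is connected, of dimension $n$. Put
$$S(g,u)=g-2\ric(g)-2\nabla_g^2u,$$
so that (\ref{soliton}) reads $S(h,f)=0$. We write $\|\cdot\|_g$ and
$|\cdot|_{m,g}$ for the $L^2$ and $C^m$ norms defined by $g$. In sections
2 and 3, $g(t)$ is the flow of Theorem \ref{main}. Constants may depend
on this flow, but not on time.

Perelman's functional is
$$\mathcal W(g,u)=(4\pi)^{-n/2}\int_M(|\nabla u|^2+R+u-n)e^{-u}dV_g .$$
Its infimum $\mu(g)$ under the constraint $\int_Me^{-u}dV_g=(4\pi)^{n/2}$
is attained by a smooth function.

\begin{theorem}[Perelman \cite{perelman}]\label{monotone}
If $\rho=e^{-u}$ solves $-\partial_t\rho=\Delta\rho-(R-\frac n2)\rho$
along (\ref{flow}), then the constraint is preserved and
$$\frac{d}{dt}\mathcal W(g,u)
=\frac12(4\pi)^{-n/2}\int_M|S(g,u)|^2\rho\,dV_g .$$
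In particular, $\mu(g(t))$ is nondecreasing.
\end{theorem}

A constant test function gives
$\mu(g(0))\le\mu(g(t))\le C+\log\vol(g(t))$, so the volume is bounded
below. It is bounded above by volume comparison, so $\mu(g(t))$ has a
finite limit. Cheeger's lemma \cite{cheeger} now bounds the injectivity
radius below, and Shi's estimates \cite{shi} bound all derivatives of the
curvature. Therefore the energy estimate, the interior estimates and the
scalar Harnack inequality for linear heat equations along the flow hold
on $[t,t+\ell]$ with constants independent of $t$.

We will use the splitting theorem of Berger and Ebin \cite{bergerebin}.
If $E$ is a linear differential operator of order $l$ on $M$ with
injective symbol, then $H^r=E(H^{r+l})\oplus\ker E^*$, with closed,
$L^2$-orthogonal summands, and likewise for smooth sections. In
particular, for a smooth symmetric $2$-tensor $k$ the infimum
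$$[k]_g=\inf_w\|k-\nabla_g^2w\|_g$$
is attained by a smooth function $w$. This seminorm is continuous:
\begin{equation}\label{continuous}
[k_i]_{g_i}\to[k]_h\qquad\text{if $g_i\to h$ and $k_i\to k$ smoothly.}
\end{equation}
Indeed, $\|dw\|_h\le C\|\Delta_hw\|_h$, and hence
$\|\nabla^2_{g_i}w-\nabla_h^2w\|_h\le o(1)\|\nabla_h^2w\|_h$ uniformly in
$w$.

Finally, given $h$ and $m$, there is $\epsilon_m>0$ such that
$|\cdot|_{m,h}\le2|\cdot|_{m,\gamma}$ on $2$-tensors whenever
$|\gamma-h|_{m,h}\le\epsilon_m$. As long as a path of metrics $\gamma(t)$
stays in this ball, it therefore satisfies
\begin{equation}\label{length}
|\gamma(t'')-\gamma(t')|_{m,h}
\le2\int_{t'}^{t''}|\partial_t\gamma|_{m,\gamma(t)}\,dt .
\end{equation}
The integrand does not change when $\gamma$ is pulled back by a fixed
diffeomorphism.

\section{Uniqueness of the limit soliton}

\subsection{The choice of a gauge}

\begin{definition}
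Let
$$D(t)=[g(t)-2\ric(g(t))]_{g(t)}=\min_u\|S(g(t),u)\|_{g(t)} .$$
A {\it potential started at time $t$} is the solution on $[t,\infty)$ of
$$\partial_tu=\Delta u+u$$
whose initial value is a minimizer for $D(t)$.
\end{definition}

Note that $D(t)=[S(g(t),u)]_{g(t)}$ for every function $u$. We denote the
Lichnerowicz Laplacian by $\Delta_L$.

\begin{lemma}\label{linear}
If $u$ is a potential started at time $t$, then $S=S(g,u)$ solves
\begin{equation}\label{heat}
\partial_tS=\Delta_LS+S .
\end{equation}
Consequently, for $t+1\le t'\le t+\ell$ and every $m$,
\begin{equation}\label{smoothing}
|S(t')|_{m,g(t')}\le C(m,\ell)D(t),\qquad D(t')\le C(\ell)D(t).
\end{equation}
\end{lemma}

\begin{proof}
Along the Ricci flow one has \cite[Chapter 2]{cln}
$$(\partial_t-\Delta_L)\ric=0,\qquad
(\partial_t-\Delta_L)\nabla^2u=\nabla^2(\partial_t-\Delta)u .$$
Both identities hold along (\ref{flow}) too, since scaling changes
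neither the Ricci tensor nor the connection. As $\Delta_Lg=0$, we get
$(\partial_t-\Delta_L)S=\partial_tg-2\nabla^2u=S$. The energy and
interior estimates for (\ref{heat}) give the first inequality in
(\ref{smoothing}). The second follows because the volume is bounded.
\end{proof}

\begin{lemma}\label{tozero}
$D(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Solve the equation of Theorem \ref{monotone} backward from a minimizer
for $\mu(g(t+2))$. The integral of $\rho$ is fixed and the volume is
bounded, so $\max\rho(t+\frac32)$ is bounded below. By the Harnack
inequality, $\rho\ge c>0$ on $M\times[t,t+1]$. Hence (\ref{smoothing})
and Theorem \ref{monotone} give
$$D(t+2)^2\le C\inf_{[t,t+1]}D^2
\le C'\big(\mu(g(t+2))-\mu(g(t))\big),$$
and the right hand side tends to zero.
\end{proof}

Together with (\ref{continuous}), this also recovers the fact that every
limit satisfies (\ref{soliton}).

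If $u(t)$ is any smooth family of functions and the diffeomorphisms
$\phi(t)$ are generated by $-\nabla u$, then
\begin{equation}\label{pullback}
\partial_t(\phi^*g)=\phi^*S(g,u)=S(\phi^*g,u\circ\phi).
\end{equation}

\begin{proposition}\label{gauge}
Let $T\ge2$ and $d_j=D(jT)$. There is a smooth family of diffeomorphisms
$\phi(t)$, $t\ge T$, such that $\tilde g=\phi^*g$ satisfies, for all $m$
and all $j\ge1$,
\begin{equation}\label{speed}
|\partial_t\tilde g|_{m,\tilde g}\le C(m,T)(d_{j-1}+d_j)
\qquad\text{on }[jT,(j+1)T].
\end{equation}
\end{proposition}

\begin{proof}
Let $u_j$ be a potential started at time $jT$. Let $\chi_j(t)$ be a
partition of unity on $[T,\infty)$ subordinate to the intervals
$(jT+1,(j+2)T)$, $j\ge0$. Put $u=\sum\chi_ju_j$, and let $\phi$ be
generated by $-\nabla u$. Since $S$ is affine in $u$, we have
$S(g,u)=\sum\chi_jS(g,u_j)$. Only $\chi_{j-1}$ and $\chi_j$ are nonzero
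on $[jT,(j+1)T]$, so (\ref{speed}) follows from (\ref{smoothing}) and
(\ref{pullback}).
\end{proof}

\subsection{The integrable case}

Let $S(h,f)=0$, and let $A$ be the linearization of $S$ at $(h,f)$.

\begin{definition}\label{integrable}
The soliton $h$ is {\it integrable} if, for every smooth solution $(a,v)$
of $A(a,v)=0$, there is a path $h_s$ of metrics, each satisfying
(\ref{soliton}) with some potential $f_s$, such that $h_0=h$ and
$\frac{d}{ds}|_{s=0}h_s=a$ in $C^\infty$.
\end{definition}

Put $\dv_fa=\dv a-a(\nabla f,\cdot)$. The variations of $-2\ric$ and of
$2\nabla^2f=\lie_{\nabla f}h$ in the direction $(a,v)$ are, respectively,
$$\Delta_La-\lie_{\dv a}h+\nabla^2\tr a\qquad\text{and}\qquad
\lie_{\nabla f}a-\lie_{a(\nabla f,\cdot)}h+2\nabla^2v .$$
Thus
\begin{equation}\label{A}
A(a,v)=La-\lie_{\dv_fa}h+\nabla^2(\tr a-2v),\qquad
L=\Delta_L+1-\lie_{\nabla f}.
\end{equation}
By (\ref{soliton}), $L=\Delta-\nabla_{\nabla f}+2\rem$. This operator is
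elliptic and self-adjoint on $L^2(e^{-f}dV_h)$, whose norm we denote by
$\|\cdot\|_f$. In that space we have the orthogonal Berger--Ebin
splitting
\begin{equation}\label{split}
a=b+\lie_Yh,\qquad b\in V:=\ker\dv_f .
\end{equation}
Diffeomorphism invariance gives $A(\lie_Yh,Yf)=0$. By (\ref{A}), $L$
therefore maps Lie derivatives of $h$ to Lie derivatives of $h$. Being
self-adjoint, it preserves $V$ as well. For $a$ as in (\ref{split}) we
obtain
\begin{equation}\label{Asplit}
A(a,v)=A(b,v-Yf)=Lb+\nabla^2(\tr b-2v+2Yf),
\end{equation}
and the two terms on the right are orthogonal. So, with $K=V\cap\ker L$,
the kernel of $A$ consists of the pairs
\begin{equation}\label{kernel}
\big(b+\lie_Yh,\ \tfrac12\tr b+Yf+c\big),\qquad b\in K,\quad c\in\mathbb R .
\end{equation}
Since a path can be pulled back by the flow of $Y$, it is enough to test
Definition \ref{integrable} on $a\in K$. That is how the condition is
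stated in \cite{kroncke,choilai}.

Integrability enters only through the next lemma; compare
\cite[Section 2.1]{sw}.

\begin{lemma}\label{range}
Let $h$ be integrable. Suppose that $(g_i,f_i)\to(h,f)$ and
$S(g_i,f_i)/\beta_i\to k$ smoothly, for some numbers $\beta_i>0$. Then
$k=b+\nabla^2w$, where $b\in V$ is orthogonal to $\ker L$ in
$L^2(e^{-f}dV_h)$.
\end{lemma}

\begin{proof}
Fix $r>n/2$, so that $H^r$ is an algebra. The tensor $S(g,u)$ is a
polynomial in $g$, $g^{-1}$ and the first two derivatives of $g$ and $u$.
Hence $S$ is a real analytic map from a neighborhood of $(h,f)$ in
$H^{r+2}$ to $H^r$. By (\ref{Asplit}),
$$\im A=L(V\cap H^{r+2})\oplus\nabla^2(H^{r+2}),$$
and it suffices to show that $k\in\im A$. This space is closed, because
its two summands are closed subspaces of the two factors of
(\ref{split}).

Let $x$ be the projection of $(g-h,u-f)$ to $\ker A$, and let $y$ be the
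projection of $S(g,u)$ to $\im A$, both orthogonal in the Sobolev inner
products. By the inverse function theorem, $(x,y)$ are analytic
coordinates near $(h,f)$. In these coordinates
$$S=y+G(x,y),\qquad G(x,y)\perp\im A,\qquad G(0)=0,\quad dG(0)=0 .$$

We claim that $G(x,0)=0$ for all small $x$. Otherwise, let $G_q$ be the
first nonzero homogeneous term in the power series of $G(\cdot,0)$. Take
a smooth $\xi=(a,v)\in\ker A$ and a path $(h_s,f_s)$ as in Definition
\ref{integrable}, normalized by $\int(f_s-f)dV_h=0$. Since
$\Delta_{h_s}f_s=\frac n2-R(h_s)$, the path $f_s$ is differentiable at
$s=0$. By (\ref{A}) its derivative differs from $v$ by a constant, which
we remove by adding a multiple of $s$ to $f_s$. The path then has
coordinates $(s\xi+o(s),0)$, and
$$0=G(s\xi+o(s),0)=s^qG_q(\xi)+o(s^q).$$
So $G_q$ vanishes on the smooth elements of $\ker A$. These are dense by
(\ref{kernel}), and therefore $G_q=0$. This contradiction proves the
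claim.

The mean value inequality now gives
$\|G(x,y)\|_{H^r}\le o(1)\|y\|_{H^r}\le o(1)\|S\|_{H^r}$ as $(x,y)\to0$.
Apply this to $(g_i,f_i)$ and divide by $\beta_i$. In the limit, the
component of $k$ orthogonal to $\im A$ is zero.
\end{proof}

\begin{proposition}\label{three}
Let $h$ be integrable. There are $T\ge2$, $m_0$ and $\epsilon_*>0$ with
the following property. If $t$ is sufficiently large and
$|\eta^*g(t)-h|_{m_0,h}\le\epsilon_*$ for some diffeomorphism $\eta$,
then
$$4D(t)\le D(t-T)+D(t+T).$$
\end{proposition}

\begin{proof}
Suppose that, for a given $T\ge2$, no $m_0$ and $\epsilon_*$ have this
property. We will bound $T$ from above. There are $t_i\to\infty$ and
$\eta_i$ such that $\eta_i^*g(t_i)\to h$ smoothly and
\begin{equation}\label{contrary}
D(t_i-T)+D(t_i+T)<4\beta_i,\qquad\beta_i:=D(t_i).
\end{equation}
Here $\beta_i>0$, and $\beta_i\to0$ by Lemma \ref{tozero}.

Let $u_i$ be a potential started at time $t_i-T$. Consider the
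diffeomorphisms generated by $-\nabla u_i$ that equal $\eta_i$ at time
$t_i$, and let $(g_i(s),f_i(s))$ be the pullback of $(g,u_i)$ at time
$t_i+s$. Put $k_i=S(g_i,f_i)/\beta_i$. By (\ref{pullback}) and
(\ref{heat}),
\begin{equation}\label{system}
\partial_sg_i=\beta_ik_i,\qquad
\partial_sk_i=\Delta_Lk_i+k_i-\lie_{\nabla f_i}k_i,
\end{equation}
where the operators are those of $g_i$. By (\ref{smoothing}) and
(\ref{contrary}), $|k_i|_{m,g_i}\le C(m,T)$ on $J=[1-T,T]$ for every $m$.

All the limits that follow are in $C^\infty(M)$, uniformly on $J$. The
first equation in (\ref{system}) and (\ref{length}) give $g_i\to h$.
Taking the trace of $S(g_i,f_i)=\beta_ik_i$ shows that
$\Delta_{g_i}(f_i-f)\to0$. So $f_i\to f$ after we add a constant to each
$f_i(s)$, which does not affect (\ref{system}). By the second equation
and the Arzel\`a--Ascoli theorem, a subsequence of $k_i$ converges to a
solution $k$ of
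$$\partial_sk=Lk .$$
By (\ref{continuous}), $[k(s)]_h=\lim D(t_i+s)/\beta_i$. Thus
(\ref{contrary}), and (\ref{smoothing}) with $\ell=1$, give
\begin{equation}\label{values}
[k(1-T)]_h\le4C(1),\qquad[k(0)]_h=1,\qquad[k(T)]_h\le4 .
\end{equation}

By Lemma \ref{range}, $k(s)=b(s)+\nabla^2w(s)$ with $b(s)\in V$
orthogonal to $\ker L$. Since $L$ preserves the splitting (\ref{split}),
we have $\partial_sb=Lb$. Let $\lambda>0$ be the least absolute value of
a nonzero eigenvalue of $L$. Expand $b$ in eigentensors, and estimate the
decaying part from $s=1-T$ and the growing part from $s=T$. This gives
$$\|b(0)\|_f\le e^{-\lambda(T-1)}\|b(1-T)\|_f+e^{-\lambda T}\|b(T)\|_f .$$
Now $\|b\|_f=\inf_w\|k-\nabla^2w\|_f$, which is comparable to $[k]_h$
with constants depending only on $\max|f|$. Hence (\ref{values}) yields
$1\le Ce^{-\lambda T}$, with $C$ independent of $T$. This is impossible
for large $T$.
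\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T,m_0,\epsilon_*$ from Proposition \ref{three}, and then
$\tilde g=\phi^*g$ and $d_j$ from Proposition \ref{gauge}. Fix $m\ge m_0$
and put $\epsilon=\min(\epsilon_*,\epsilon_m)$.

There are $t_i\to\infty$ and $\eta_i$ with $\eta_i^*\tilde g(t_i)\to h$.
Since $d_j\to0$, (\ref{speed}) and (\ref{length}) allow us to round the
$t_i$ up to multiples of $T$. So there are arbitrarily large integers
$p$, each with a diffeomorphism $\eta$, such that $\gamma=\eta^*\tilde g$
satisfies $|\gamma(pT)-h|_{m,h}<\epsilon/2$.

Suppose that $|\gamma-h|_{m,h}\le\epsilon$ on $[pT,t]$, and let
$q=\lfloor t/T\rfloor$. For large $p$, Proposition \ref{three} gives
$4d_j\le d_{j-1}+d_{j+1}$ for $p\le j\le q$. Adding these inequalities,
we get
\begin{equation}\label{sum}
2\sum_{j=l}^qd_j\le d_{l-1}+d_{q+1},\qquad p\le l\le q .
\end{equation}
By (\ref{length}), (\ref{speed}) and (\ref{sum}) with $l=p$,
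$$|\gamma(t)-\gamma(pT)|_{m,h}\le2TC(m,T)\sum_{j=p}^q(d_{j-1}+d_j)
\le6TC(m,T)\sup_{j\ge p-1}d_j .$$
Choose $p$ so large that the right hand side is less than $\epsilon/2$.
Then $|\gamma(t)-h|_{m,h}<\epsilon$. By continuity, this holds for all
$t\ge pT$.

We may now let $q\to\infty$ in (\ref{sum}). The tails
$\sigma_l=\sum_{j\ge l}d_j$ are finite and satisfy
$2\sigma_l\le\sigma_{l-1}-\sigma_l$ for $l\ge p$. Hence
$\sigma_l\le C3^{-l}$. By (\ref{length}) and (\ref{speed}), $\gamma(t)$
converges in $C^m$ at the rate $e^{-\delta t}$, where
$\delta=T^{-1}\log3$. So does $\tilde g(t)$, because $\eta$ is a fixed
smooth diffeomorphism. Neither $\tilde g$ nor $\delta$ depends on $m$.
Thus $\tilde g(t)$ converges at this rate, in every $C^m$, to a smooth
metric $g_\infty$.

Let $h'$ be any limit soliton, say $\theta_i^*\tilde g(t_i')\to h'$. The
maps $\theta_i:(M,h')\to(M,g_\infty)$ have bi-Lipschitz constants tending
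to $1$. A subsequence converges to an isometry, which is smooth by the
Myers--Steenrod theorem. So all limit solitons are isometric to
$g_\infty$, and in particular $h=\theta^*g_\infty$ for some
diffeomorphism $\theta$. Replacing $\phi(t)$ by $\phi(t)\circ\theta$
gives the first estimate of the theorem. The second follows from
$$|(\phi\psi)^*g(t)-\psi^*h|_{C^0(\psi^*h)}=|\phi^*g(t)-h|_{C^0(h)} .$$
\end{proof}

\section{A nonintegrable case}

For an Einstein metric, holding the soliton vector field fixed would
amount to testing only the solutions of $A(a,0)=0$. The following example
shows that this is not enough. The obstruction behind it is due to
Kr\"oncke \cite{kroncke}, and the reduced equation below agrees with the
one found by Li \cite{li}.

\begin{proposition}
Let $h$ be the Fubini--Study metric on $\mathbb{CP}^2$, with
$\ric(h)=\frac12h$ and $f=0$. Every smooth solution of $A(a,0)=0$ is
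tangent to a path of metrics isometric to $h$. Nevertheless, $h$ is a
limit soliton of a $\tau$-flow with bounded curvature and diameter for
which $\max|R(g(t))-2|\ge c/t$ for large $t$, with $c>0$. No pullback of
this flow converges to $h$ exponentially in $C^2$.
\end{proposition}

\begin{proof}
It is known that $K=\{wh+2\nabla^2w:\Delta w=-w\}$; see
\cite[Theorem 4.5]{ps} and \cite[Section 6]{kroncke}. Such a tensor has
trace $2w$, which is constant only if $w=0$. By (\ref{kernel}),
$A(a,0)=0$ therefore forces $a=\lie_Yh$. This proves the first assertion.

From now on we consider only tensors invariant under the action of $U(2)$
on the last two homogeneous coordinates. Then $K$ is spanned by
$b=wh+2\nabla^2w$, where $w=|z_0|^2/|z|^2-\frac13$. The mean values of
$w^2$ and $w^3$ are $\frac1{18}$ and $\frac1{135}$. Since $L(wh)=0$, we
have $\ker L=\mathbb Rwh\oplus N$, where $N$ consists of Lie derivatives.
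Write the projection to $N$ along $\mathbb Rwh\oplus(\ker L)^\perp$ as
$a\mapsto\lie_{Y(a)}h$, with $Y(a)$ invariant and linear in $a$. Consider
$$\partial_tg=Q(g):=g-2\ric(g)+\lie_{W-Y(g-h)}g,\qquad
W^l=g^{ij}\big(\Gamma_{ij}^l(g)-\Gamma_{ij}^l(h)\big).$$
Its solutions are pullbacks of $\tau$-flows. The linearization $\Lambda$
of $Q$ at $h$ is $0$ on $wh$, $-1$ on $N$, and $L$ on $(\ker L)^\perp$.

We apply the center manifold theorem in Hilbert spaces
\cite[Chapter 2]{hi} to the smooth map $Q:H^{r+2}\to H^r$, with $r$
large. It provides a locally invariant $C^3$ curve through $h$, tangent
to $\ker\Lambda$, under two conditions. The spectrum of $\Lambda$ in a
strip about the imaginary axis must consist of an algebraically simple
eigenvalue $0$, and $\|(i\omega-\Lambda)^{-1}\|\le C/|\omega|$ must hold
on $H^r$ for real $\omega$ with $|\omega|$ large. Both follow from the
description of $\Lambda$, since $L$ is elliptic and self-adjoint.

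Parametrize this curve by $s=\langle g-h,b\rangle/\langle wh,b\rangle$,
using the inner product of $L^2(h)$. On it $g=e^{sw}h+O(s^2)$. The
function $\langle Q(\cdot),b\rangle$ has zero differential at $h$, so
replacing $g$ by $e^{sw}h$ changes its value by $O(s^3)$. The term
containing $Y$ contributes $O(s^3)$, because $Y(g-h)=O(s^2)$ and
$\dv b=0$. By the formulas for a conformal change, the remaining terms of
$Q(e^{sw}h)$ add up to
$$(e^{sw}-1-sw)h+s^2\,dw\otimes dw .$$
Integration by parts gives $\langle dw\otimes dw,b\rangle=\int w^3$.
Together with $\tr b=2w$, this yields
$$\frac{ds}{dt}=\frac{\int w^3}{\int w^2}\,s^2+O(s^3)
=\frac{2}{15}s^2+O(s^3).$$
A solution starting at a small $s<0$ thus exists for all time, and
$s\sim-\frac{15}{2t}$. By parabolic regularity the corresponding metrics
are smooth for $t>0$ and converge smoothly to $h$. Their scalar curvature
is $2+sw+O(s^2)$, which proves the remaining assertions.
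\end{proof}

\end{document}
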